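\documentclass[12pt,a4paper,oneside,leqno]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{num}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\renewcommand{\AA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bM}{\hat M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\spe}{sp}

\begin{document}

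\title{Generators and relations for generic motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'eglise conjectured that morphisms of generic motives over a perfect field are topologically generated by the four operations of Rost's cycle modules, subject only to Rost's relations. We settle this conjecture. The assertion on generators holds over every perfect field. The assertion on relations is equivalent to a specialization property of Milnor K-theory, and depends on the base field. It holds over $\QQ(t_1,t_2,\ldots)$ and fails over finite fields, number fields, $\QQ_p$, $\RR$ and $\CC$.

With rational coefficients, the conjecture holds over every perfect field of infinite transcendence degree, in particular over $\CC$. In positive characteristic it holds over no other field, and it also fails over number fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
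\tableofcontents

\section{Introduction}

\subsection{Historical perspective}

\subsubsection*{Cycle modules and generic motives}
The Milnor K-theory of fields \cite{Mil,BT} carries four kinds of operations: restrictions, norms, multiplication by symbols, and residues. Rost \cite{Rost} axiomatized their relations. Over a perfect field $k$, these generators and relations define a category $\tilde\cE_k$, whose representations are the cycle premodules. Cycle modules are the premodules satisfying two further, global, axioms.

The generic motive $\bM(F)$ of a function field $F/k$ is the projective system of the motives of its smooth models. It was introduced by Beilinson \cite{Bei} and D\'eglise \cite{D1,D2}, and it underlies Bondarko's Gersten weight structure \cite{Bon}. D\'eglise realized Rost's operations as morphisms of generic motives. This gives a contravariant functor
$$
\rho:(F,n)\longmapsto \bM(F)\{-n\}
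$$
on $\tilde\cE_k$, where $\{1\}$ is the twist $(1)[1]$. He then used $\rho$ to identify cycle modules with the heart of Voevodsky's homotopy $t$-structure \cite{D3}.

\subsubsection*{D\'eglise's conjecture}
Whether $\rho$ is full, and whether it is faithful, was asked in \cite[\S 9.3.2]{D1}. In \cite{D4}, D\'eglise shows that it is not full, as the generic motive of a rational curve already gives rise to infinite sums of Rost's operations. He conjectures that there is a natural topology for which these operations are topological generators, and that the relations among them are Rost's \cite[Conj.~4.2.7]{D4}. We separate the two assertions:
\begin{itemize}
\item[(G)] on each group of morphisms, the image of $\rho$ is dense;
\item[(R)] every identity between Rost's operations that holds for generic motives follows from Rost's relations; that is, $\rho$ is faithful.
\end{itemize}
Both are proved in \cite[\S 4.1]{D4} for morphisms whose target is the motive of a finite extension of $k$. The computation in \cite[\S 4.2]{D4} gives (G) when the target is $\bM(k(t))$.

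\subsection{Content of the paper}

\subsubsection*{Generators}
Let the coefficient ring $\Lambda$ be $\ZZ$ or $\QQ$. For function fields $E$ and $F$, we put
$$
\cH^n(F,E)=\Hom\big(\bM(E),\bM(F)\{n\}\big)=\varprojlim_U\Hom\big(\bM(E),M(U)\{n\}\big),
$$
where $U$ runs over the smooth models of $F$. We give this group the limit of the discrete topologies.

\begin{thmi}\label{thm:G}
Assertion (G) holds over every perfect field. Moreover, $\cH^n(F,E)$ is the group of natural operations $M_0(F)\to M_n(E)$ on cycle modules $M$, with the topology of pointwise convergence.
\end{thmi}

This is a short consequence of D\'eglise's equivalence, by a Yoneda argument close to those of Merkurjev \cite{Mer} and Kahn \cite{Kahn}.

\subsubsection*{Relations}
Our main result identifies (R) with a property of the base field, analogous to N\'eron's specialization theorem. Write $K(L)=K_*^M(L)\otimes\Lambda$. Given a function field $L/k$, we call $\alpha\in K(L(t))$ \emph{negligible} if its specialization at $t=a$ vanishes for all but finitely many closed points $a$ of $\AA^1_k$.

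\begin{thmi}\label{thm:R}
For a perfect field $k$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The functor $\rho$ is faithful.
\item[(ii)] It is injective on the morphisms of $\tilde\cE_k$ with source $(k(t),0)$.
\item[(iii)] For every function field $L/k$, the only negligible element of $K(L(t))$ is $0$.
\item[(iv)] Every nonzero morphism of $\tilde\cE_k$ acts nontrivially, in some degree, on the cycle module $L\mapsto K(L\otimes_kk')$ for some finite extension $k'/k$.
\end{enumerate}
\end{thmi}

For the rational curve, we show that the missing relations correspond exactly to the negligible elements (Proposition \ref{prop:kernel}). The converse, in arbitrary dimension, rests on a faithful representation of Rost's category that exists over any base field (Theorem \ref{thm:faithful}).

Let $\delta(k)$ be the Kronecker dimension of $k$: its transcendence degree over the prime field, plus one in characteristic $0$.

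\begin{thmi}\label{thm:fields}
\leavevmode
\begin{enumerate}
\item Let $\Lambda=\ZZ$. Then (R) holds for $k=k_0(t_1,t_2,\ldots)$, with $k_0$ any field of characteristic $0$. It fails whenever a finite extension of $k$ has finite $\ell$-cohomological dimension for some prime $\ell$ invertible in $k$.
\item Let $\Lambda=\QQ$. Then (R) holds if $\delta(k)$ is infinite. It fails if $\delta(k)$ is finite and $k$ has positive characteristic, and it fails if $k$ is algebraic over $\QQ$.
\end{enumerate}
\end{thmi}

Thus the rational category of generic motives over $\CC$ is a Hausdorff completion of Rost's category, as predicted. The counterexamples are explicit. The identity
$$
(\partial_0+\partial_\infty)\circ\gamma_{\{b,t\}}=0
$$
holds for generic motives, and does not follow from Rost's relations, when $(k,\Lambda,b)$ is $(\CC,\ZZ,-1)$ or $(\QQ,\QQ,2)$.

\subsubsection*{What is not proved}
The other conjecture of \cite{D4} asserts that the rational motivic cohomology of a field $L$ is concentrated, in positive weights, in degrees $[1,\delta(L)]$. We do not prove it. With rational coefficients, Theorem \ref{thm:fields} also leaves open the fields of characteristic $0$ with $2\le\delta(k)<\infty$. For these, we show only that the vanishing conjecture implies the failure of (R); see Remark \ref{rem:BT}.

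\subsection{Guide for reading}
Section \ref{sec:review} recalls Rost's category and proves Theorem \ref{thm:G}. Section \ref{sec:faithful} constructs the faithful representation, and does not use motives. Theorem \ref{thm:R} is proved in Section \ref{sec:relations} and Theorem \ref{thm:fields} in Section \ref{sec:fields}.

\subsection{Conventions}

\emph{Algebraic geometry.} The base field $k$ is perfect. A function field is a finitely generated extension of $k$. Valuations are geometric: they are trivial on $k$ and discrete of rank one, and their residue field $\kappa(v)$ is a function field of transcendence degree one less. Each valuation comes with a chosen uniformizer $\pi_v$. Functors on fields are extended additively to finite products of fields. ``Almost all'' means all but finitely many.

\emph{Motives.} All categories and cycle premodules are $\Lambda$-linear; coefficients are introduced before taking projective limits. We work in the ordinary category of generic motives of \cite{D2}. By \cite[\S 3.2]{D4}, it is the homotopy category of the $\infty$-category considered there.

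\section{Review and complements on generic motives}\label{sec:review}

\subsection{Rost's category}

\begin{num}
The objects of $\tilde\cE_k$ are the pairs $(F,n)$, with $F$ a function field and $n\in\ZZ$; see \cite[Def.~1.1]{Rost} and \cite[\S 7]{D4}. Shifting $n$ is an automorphism, so it suffices to consider the graded groups
$$
\cE(F,E)=\bigoplus_{n}\Hom_{\tilde\cE_k}\big((F,0),(E,n)\big).
$$
An element of $\cE(F,E)$ induces a map $M(F)\to M(E)$ for every cycle premodule $M$. We say that it \emph{kills} $M$ if this map is zero in all degrees.

The generators are the restrictions $\res_{L/F}$, the norms $\N_{L/E}$ for $L/E$ finite, the left multiplications $\gamma_\sigma$ for $\sigma\in K(F)$, and the residues $\partial_v$. We put $s_v=\partial_v\gamma_{\{-\pi_v\}}$. Besides functoriality (R1a, R1b) and the fact that $\sigma\mapsto\gamma_\sigma$ is a ring homomorphism, the relations are as follows.
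\begin{itemize}
\item[(R1c)] $\res_{E'/E}\N_{L/E}=\sum_y l_y\N_{\kappa(y)/E'}\res_{\kappa(y)/L}$, where $y\in\Spec(L\otimes_EE')$ and $l_y$ is the length of the local ring at $y$.
\item[(R2)] $\res\gamma_\sigma=\gamma_{\res\sigma}\res$, \ $\gamma_\sigma\N=\N\gamma_{\res\sigma}$, \ and $\N\gamma_\sigma\res=\gamma_{\N\sigma}$.
\item[(R3a)] $\partial_w\res_{L/F}=e\res\partial_v$ if $w|_F=ev$ with $e>0$.
\item[(R3b)] $\partial_v\N_{L/E}=\sum_{w|v}\N_{\kappa(w)/\kappa(v)}\partial_w$.
\item[(R3c,d)] $\partial_w\res_{L/F}=0$ and $s_w\res_{L/F}=\res_{\kappa(w)/F}$ if $w$ is trivial on $F$.
\item[(R3e)] $\partial_v\gamma_{\{u\}}=-\gamma_{\{\bar u\}}\partial_v$ for a $v$-unit $u$.
\end{itemize}
In the situation of (R3a), write $\pi_w^e=\pi_vu$. By \cite[Lem.~1.9]{Rost}, the relations imply
\begin{equation}\label{eq:ramified}
s_w\res_{L/F}=\res s_v-\gamma_{\{\bar u\}}\res\partial_v.
\end{equation}
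\end{num}

The next lemma is the spanning half of the normal form stated in \cite[Rem.~1.10]{Rost}. We will not use the other half.

\begin{lm}\label{lm:normal}
Every $\theta\in\cE(F,E)$ is a finite sum
\begin{equation}\label{eq:normal}
\theta=\sum_x\N_{\kappa(x)/E}\gamma_{\sigma_x}\res_{\kappa(x)/F}+\sum_{v\in S}(\theta_v\partial_v+\theta'_vs_v).
\end{equation}
Here $x$ runs over the points of $\Spec(E\otimes_kF)$ with $\kappa(x)/E$ finite, $\sigma_x\in K(\kappa(x))$, $S$ is a finite set of valuations of $F$, and $\theta_v,\theta'_v\in\cE(\kappa(v),E)$.
\end{lm}

\begin{proof}
Any composite $\N_{L/E}\gamma_\sigma\res_{L/F}$ is a term of the first sum, since (R2) allows us to replace $L$ by the compositum of $E$ and $F$ in $L$. This includes the identity. It therefore suffices to show that such a composite, followed by a generator, has the form \eqref{eq:normal}.

For norms, symbols and restrictions, this follows from (R1) and (R2). For a residue, (R3b) reduces us to $\partial_w\gamma_\sigma\res_{L/F}$, with $w$ a valuation of $L$. The group $K(L)$ is spanned by the symbols $\{u_1,\ldots,u_j\}$ and $\{u_1,\ldots,u_j,-\pi_w\}$, where the $u_i$ are $w$-units. By (R3e), we are left with $\partial_w\res_{L/F}$ and $s_w\res_{L/F}$. The restriction of $w$ to $F$ is either trivial or a multiple of a geometric valuation. In the first case we apply (R3c,d), and in the second (R3a) and \eqref{eq:ramified}.
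\end{proof}

\subsection{Topological generators}

\begin{num}\label{num:deglise}
We use D\'eglise's theorem in the following form (\cite[Th.~3.7]{D3}; see also \cite[\S\S 3.1, 3.3]{D4}). Evaluation on generic motives, with Rost's operations acting through $\rho$, is an equivalence from the heart of the homotopy $t$-structure to the category of cycle modules. Its inverse sends $M$ to the sheaf $A^0(-,M)$ of unramified elements.

In particular, \emph{if $\rho(\theta)=0$ then $\theta$ kills every cycle module.}

For a smooth model $U$ of $F$, let $H_U$ be the cycle module corresponding to $\underline H_0(M(U))$. Then
$$
H_U(E)_n=\Hom\big(\bM(E),M(U)\{n\}\big).
$$
The generic point of $U$ defines $\eta_U\in H_U(F)_0$, and $\theta(\eta_U)$ is the $U$-component of $\rho(\theta)$. As $M(U)$ is non-negative for the homotopy $t$-structure, evaluation at $\eta_U$ is an isomorphism
\begin{equation}\label{eq:yoneda}
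\Hom(H_U,M)\xrightarrow{\ \sim\ }A^0(U,M)_0\subset M_0(F)
\end{equation}
for every cycle module $M$.
\end{num}

\begin{proof}[Proof of Theorem \ref{thm:G}]
An element of $M_0(F)$ is unramified on some model. By \eqref{eq:yoneda}, the functor $M\mapsto M_0(F)$ is thus the filtered colimit of the functors $\Hom(H_U,-)$. By Yoneda's lemma, its natural transformations to $M\mapsto M_n(E)$ form the group $\varprojlim_UH_U(E)_n=\cH^n(F,E)$.

An operation has trivial $U$-component if and only if it vanishes on $\eta_U$. In that case, it vanishes on all elements unramified on $U$. This identifies the two topologies.

For density, let $H'\subset H_U$ be the sub-premodule generated by $\eta_U$. The two axioms of a cycle module, finite support of residues and vanishing of the square of the differential, pass to quotient premodules. Hence $H_U/H'$ is a cycle module. The projection $H_U\to H_U/H'$ sends $\eta_U$ to $0$, so it is zero by \eqref{eq:yoneda}. Therefore $\cE(F,E)\to H_U(E)$ is surjective for every $U$.
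\end{proof}

\begin{rem}\label{rem:kernel}
It follows that $\rho(\theta)=0$ \emph{if and only if} $\theta$ kills every cycle module. Every cycle module $M$ satisfies the reciprocity law \cite[Prop.~2.2]{Rost}
\begin{equation}\label{eq:reciprocity}
\sum_{x\in\PP^1_{L,(0)}}\N_{\kappa(x)/L}\partial_x(\mu)=0,\qquad \mu\in M(L(t)).
\end{equation}
As a sum of operations this is infinite, so it does not by itself contradict (R). We will see that it can become finite after composition with other operations.
\end{rem}

\section{A faithful representation of Rost's category}\label{sec:faithful}

\subsection{Extension of scalars}

\begin{num}\label{num:basechange}
Let $z$ be an indeterminate. The assignment $L\mapsto L(z)$ defines an endofunctor $\theta\mapsto\theta(z)$ of $\tilde\cE_k$. It sends $\partial_v$ to the residue of the Gauss extension $v(z)$, which has uniformizer $\pi_v$ and residue field $\kappa(v)(z)$.

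Rost's relations are preserved. Indeed, adjoining $z$ changes neither the points and lengths in (R1c) nor the ramification indices. Moreover, for $L/E$ finite, the extensions of $v(z)$ to $L(z)$ are exactly the $w(z)$ with $w|v$.

Similarly, a finite \'etale $k$-algebra $k'$ gives a functor $\theta\mapsto\theta\otimes k'$ on the additive envelope of $\tilde\cE_k$. It sends $L$ to $L\otimes_kk'$, and $\partial_v$ to the family of residues of the unramified extension $\cO_v\otimes_kk'$. The two constructions commute.

The premodule $L\mapsto K(L\otimes_kk')$ is a cycle module, because its cycle complex on a scheme $X$ is that of $K$ on $X\otimes_kk'$.
\end{num}

\begin{df}
For $r\ge0$, we let $T_r$ be the cycle premodule
$$
T_r(L)=K\big(L(z_1,\ldots,z_r)\big).
$$
\end{df}

For $r>0$, this is \emph{not} a cycle module. The element $\{t-z_1\}$ of $T_r(k(t))$ has a single nonzero residue on $\PP^1_k$, at infinity, and so violates \eqref{eq:reciprocity}.

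\subsection{Faithfulness}

\begin{thm}\label{thm:faithful}
If $\theta\in\cE(F,E)$ kills $T_r$ for every $r\ge0$, then $\theta=0$.
\end{thm}

\begin{proof}
We argue by induction on the transcendence degree of $F/k$. Write $\theta$ in the form \eqref{eq:normal}. We show in turn that the $\sigma_x$, the $\theta_v$ and the $\theta'_v$ vanish. When $F/k$ is finite, $S$ is empty and only the first step is needed.

\emph{Step 1.} Choose $g_1,\ldots,g_r\in F^\times$, with $r\ge1$, that generate $F$ over $k$ and satisfy $v(g_j)>0$ for all $v\in S$. For instance, start from nonzero generators $h_j$ and take $g,gh_1,gh_2,\ldots$, where all the $v(g)$ are large. Put
$$
\mu=\{1-z_1g_1,\ldots,1-z_rg_r\}\in T_r(F).
$$
At each $v\in S$, the entries are units with reduction $1$, so $\partial_v\mu=s_v\mu=0$. The assumption gives
\begin{equation}\label{eq:step1}
\sum_x\N_{\kappa(x)/E}(\sigma_x\cdot\mu)=0\quad\text{in }K(E(z_1,\ldots,z_r)).
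\end{equation}

For a function field $L$ and a closed point $\xi$ of $\AA^r_L$, let
$$
\partial_\xi:K(L(z_1,\ldots,z_r))\to K(\kappa(\xi))
$$
be the iterated residue. Its $j$-th valuation is given by the minimal polynomial, in the variable $z_j$, of $\xi_j$ over $L(\xi_1,\ldots,\xi_{j-1})$. If $L/E$ is finite and $\xi\in\AA^r_E$, repeated use of (R3b) gives
$$
\partial_\xi\N_{L/E}=\sum_{\xi'\mapsto\xi}\N_{\kappa(\xi')/\kappa(\xi)}\partial_{\xi'},
$$
where $\xi'$ runs over the points of $\AA^r_L$ above $\xi$.

For $L=\kappa(x)$, the residue $\partial_{\xi'}(\sigma_x\cdot\mu)$ vanishes unless $\xi'$ is the rational point $(g_1^{-1},\ldots,g_r^{-1})$. At that point it equals $\sigma_x$, up to a sign in each degree. Let $\xi_x\in\AA^r_E$ be the image of this point. Since the $g_j^{-1}$ generate $F$, the points $\xi_x$ are distinct and $\kappa(\xi_x)=\kappa(x)$. Applying $\partial_{\xi_x}$ to \eqref{eq:step1}, we get $\sigma_x=0$.

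\emph{Step 2.} Fix $v\in S$, an integer $r\ge0$ and a symbol $\nu\in T_r(\kappa(v))$. Lift $\nu$ to a symbol $\tilde\nu\in T_r(F)$ whose entries are units for the Gauss extension of $v$. By weak approximation, there is $u\in F^\times$ such that $u/\pi_v$ has reduction $1$ at $v$, and $u$ has reduction $1$ at each $w\in S-\{v\}$. Then $\mu=\{u\}\cdot\tilde\nu$ satisfies
$$
\partial_v\mu=\nu,\qquad s_v\mu=0,\qquad \partial_w\mu=s_w\mu=0\quad(w\in S-\{v\}).
$$
Hence $\theta_v(\nu)=\theta(\mu)=0$. Thus $\theta_v$ kills every $T_r$, and $\theta_v=0$ by induction.

\emph{Step 3.} Keep $v$, $\nu$ and $\tilde\nu$ as above. Choose $h\in F$ with reduction $1$ at $v$ and reduction $0$ at the other elements of $S$. Write $z=z_{r+1}$ and put
$$
\mu=\tilde\nu\cdot\{1+(z-1)h\}\in T_{r+1}(F).
$$
Then $s_v\mu=\nu\cdot\{z\}$, and $s_w\mu=0$ for $w\in S-\{v\}$. By the first two steps, $\theta'_v(\nu\cdot\{z\})=\theta(\mu)=0$.

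Right multiplication by $\{z\}$ is a morphism of premodules $T_r\to T_{r+1}$ of degree one. It is injective, as the residue at $z=0$ shows. Hence $\theta'_v(\nu)=0$, and $\theta'_v=0$ by induction.
\end{proof}

\section{Relations between morphisms of generic motives}\label{sec:relations}

\subsection{Specialization}

\begin{df}
Let $L$ be a function field and $a$ a closed point of $\AA^1_k$. The monic minimal polynomial $\pi_a\in k[t]$ is separable, so it is a uniformizer at every point $x$ of $\AA^1_L$ above $a$. With this choice, the maps $s_x$ define a ring homomorphism
$$
\spe_a:K(L(t))\to K(L\otimes_k\kappa(a))=\bigoplus_{x\mapsto a}K(\kappa(x)).
$$
An element $\alpha$ is \emph{negligible} if $\spe_a(\alpha)=0$ for almost all $a$.
\end{df}

\begin{lm}\label{lm:specialization}
Let $\theta\in\cE(F,E)$ and $\mu\in K(F(t))$. For almost all $a$,
$$
\spe_a\big(\theta(t)(\mu)\big)=\big(\theta\otimes\kappa(a)\big)(\spe_a\mu).
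$$
\end{lm}

\begin{proof}
The assertion is stable under sums and composition, so we may assume that $\theta$ is a generator. For restrictions and symbols, it holds for every $a$. The same is true for norms, by the projection formula and (R3b).

Let $\theta=\partial_v$. The group $K(F(t))$ is spanned by the symbols $\{P_1,\ldots,P_j\}$ and $\{\pi_v,P_1,\ldots,P_j\}$, where the $P_i\in\cO_v[t]$ have nonzero reductions $\bar P_i$. The polynomials $\pi_a$ are pairwise coprime, so almost all of them are prime to $\prod_i\bar P_i$. For such $a$, each $P_i(a)$ is a unit of $\cO_v\otimes_k\kappa(a)$, and $\pi_v$ is a uniformizer at every maximal ideal of this ring. Both sides are then $0$ on a symbol of the first kind. On a symbol of the second kind, both are $\{\bar P_1(a),\ldots,\bar P_j(a)\}$.
\end{proof}

\subsection{Rational curves}

\begin{num}
Let $\alpha\in K(L(t))$ be negligible of degree $n$. For almost all closed points $x$ of $\PP^1_L$, it is a combination of symbols in $x$-units. For these, (R3e) gives
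$$
\partial_x\gamma_\alpha\res_{L(t)/k(t)}=(-1)^n\gamma_{s_x(\alpha)}\partial_x\res_{L(t)/k(t)}.
$$
If $x$ lies above the generic point of $\PP^1_k$, this is zero by (R3c). For almost all other $x$, it is zero because $s_x(\alpha)=0$. Therefore
$$
\theta_\alpha=\sum_{x\in\PP^1_{L,(0)}}\N_{\kappa(x)/L}\,\partial_x\,\gamma_\alpha\res_{L(t)/k(t)}
$$
is a \emph{finite} sum in $\cE(k(t),L)$. We extend the notation additively to all negligible elements.
\end{num}

\begin{prop}\label{prop:kernel}
The map $\alpha\mapsto\theta_\alpha$ is an isomorphism from the group of negligible elements of $K(L(t))$ onto the kernel of $\rho$ on $\cE(k(t),L)$.
\end{prop}

\begin{proof}
By \eqref{eq:reciprocity}, $\theta_\alpha$ kills every cycle module. So $\rho(\theta_\alpha)=0$ by Remark \ref{rem:kernel}.

Let $\Delta=\{t-z\}\in T_1(k(t))$, and let $\alpha$ have degree $n$. Then $\theta_\alpha(\Delta)$ is the sum of the norms of the residues of $\alpha\cdot\{t-z\}$ at the points of $\PP^1_{L(z)}$ that come from closed points of $\PP^1_L$. The only other point with a possibly nonzero residue is $t=z$. Reciprocity over $L(z)$ gives
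\begin{equation}\label{eq:diagonal}
\theta_\alpha(\Delta)=(-1)^{n+1}\alpha(z),
\end{equation}
where $\alpha(z)$ is obtained by renaming the variable. This proves injectivity.

Now let $\theta\in\cE(k(t),L)$ be homogeneous, with $\rho(\theta)=0$. It kills the cycle modules $K(-\otimes_k\kappa(a))$. By Lemma \ref{lm:specialization}, applied to the variable $z$, the element $\theta(\Delta)\in K(L(z))$ is negligible. In view of \eqref{eq:diagonal}, we may subtract some $\theta_\alpha$ and assume $\theta(\Delta)=0$. It remains to prove that $\theta=0$.

The extension $L(t)/k(t)$ is unramified above the closed points of $\PP^1_k$. Apply Lemma \ref{lm:normal} to $\theta$, and then to each $\theta_v$ and $\theta'_v$. We obtain a finite sum
$$
\theta=\sum_{x\in\PP^1_{L,(0)}}\N_{\kappa(x)/L}\big(\gamma_{\sigma_x}s_x+\gamma_{\tau_x}\partial_x\big)\res_{L(t)/k(t)},
$$
in which $\tau_x=0$ if $x$ lies above the generic point of $\PP^1_k$. We take $\pi_\infty=1/t$. Then
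$$
0=\theta(\Delta)=\sum_{x\ne\infty}\N_{\kappa(x)/L}\big(\sigma_x\cdot\{t(x)-z\}\big)-\tau_\infty.
$$
Taking residues in $z$ gives $\sigma_x=0$ for $x\ne\infty$, and then $\tau_\infty=0$. As $\theta$ kills $K$, we also have $\sigma_\infty=\theta(1)=0$.

Finally, let $a$ be a closed point of $\AA^1_k$. Let $\theta$ act on the element $\{t-t(a)\}$ of $K(k(t)\otimes_k\kappa(a))$. Away from infinity, this element has a single residue, at $a$, equal to the diagonal idempotent of $K_0(\kappa(a)\otimes_k\kappa(a))$. Its image under $\theta$ is therefore $(\tau_x)_{x\mapsto a}\in K(L\otimes_k\kappa(a))$. This image is zero, so all the $\tau_x$ vanish.
\end{proof}

\subsection{Higher dimension}

\begin{proof}[Proof of Theorem \ref{thm:R}]
The implication (iv)$\Rightarrow$(i) follows from \ref{num:deglise}, and (i)$\Rightarrow$(ii) is clear. Proposition \ref{prop:kernel} gives (ii)$\Rightarrow$(iii).

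Assume (iii). Let $\mathcal I$ be the class of morphisms $\theta$ such that $\theta\otimes k'$ kills $K$ for every finite \'etale $k$-algebra $k'$. Condition (iv) says that $\mathcal I$ contains only zero morphisms.

We claim that $\theta\in\mathcal I$ implies $\theta(t)\in\mathcal I$. Let $\theta\in\cE(F,E)$, take $\mu\in K((F\otimes_kk')(t))$, and let $\alpha\in K((E\otimes_kk')(t))$ be its image. Apply Lemma \ref{lm:specialization} to the components of $\theta\otimes k'$. For almost all $a$, we get
$$
\spe_a(\alpha)=\big(\theta\otimes k'\otimes\kappa(a)\big)(\spe_a\mu)=0.
$$
Condition (iii), applied to each factor of $E\otimes_kk'$, shows that $\alpha=0$. This proves the claim.

By induction, $\theta(z_1)\cdots(z_r)$ kills $K$ for every $r$. In other words, $\theta$ kills every $T_r$. Theorem \ref{thm:faithful} now gives $\theta=0$.
\end{proof}

\section{Negligible elements in Milnor K-theory}\label{sec:fields}

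By Theorem \ref{thm:R}, it remains to decide whether nonzero negligible elements exist. Propositions \ref{prop:large} and \ref{prop:small} together prove Theorem \ref{thm:fields}.

\subsection{The effect of transcendental constants}

\begin{prop}\label{prop:large}
Every negligible element is zero in the following cases:
\begin{enumerate}
\item $\Lambda=\QQ$ and $\delta(k)$ is infinite;
\item $\Lambda=\ZZ$ and $k=k_0(t_1,t_2,\ldots)$, with $k_0$ of characteristic $0$.
\end{enumerate}
\end{prop}

\begin{proof}
In Milnor K-theory, restriction along a purely transcendental extension is injective, by specialization. Using norms and passing to the limit, restriction along any field extension has torsion kernel. Let $\alpha\in K(L(t))$ be nonzero.

In case (1), $\alpha$ comes from some $\alpha_0\in K(L_0(t))$, where $L_0\subset L$ is finitely generated over the prime field. Infinitely many $a\in k$ are transcendental over $L_0$. For such an $a$, the element $\spe_a(\alpha)$ is the restriction of $\alpha_0$ along the embedding $L_0(t)\to L$, $t\mapsto a$. So it is nonzero.

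In case (2), we can write $L=L_0(t_{m+1},t_{m+2},\ldots)$ for $m$ large, with $L_0$ finitely generated over $k_0(t_1,\ldots,t_m)$. We may arrange that the $t_j$, $j>m$, are algebraically independent over $L_0$, and that $\alpha$ comes from $L_0(t)$. For $j>m$, the embedding $t\mapsto t_j$ makes $L$ purely transcendental over $L_0(t)$. Hence $\spe_{t_j}(\alpha)\ne0$.
\end{proof}

\subsection{Fields of finite dimension}

\begin{num}\label{num:socle}
Suppose that we are given a finite extension $L/k$ and a nonzero $\beta\in K(L)$ such that
\begin{equation}\label{eq:socle}
\beta\cdot\{u\}=0\text{ in }K(L')\quad\text{for all finite }L'/L\text{ and all }u\in L'^\times.
\end{equation}
Then $\beta\cdot\{t\}$ is negligible. It is nonzero, by its residue at $0$.

In positive characteristic, such a $\beta$ will come from the next lemma. The principle of its proof, combining finite generation with divisibility by the characteristic, goes back to the work of Bass and Tate on global fields \cite{BT}.
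\end{num}

\begin{lm}\label{lm:bounded}
Let $L$ be a field of transcendence degree at most $d$ over $\FF_p$. Then $K_n^M(L)$ is torsion for $n>(p+1)^d$.
\end{lm}

\begin{proof}
Given a symbol, let $V\subset L$ be the $\FF_p$-span of $1$ and of its entries. Let $V_D$ be the span of the products of $D$ elements of $V$. The graded algebra $\bigoplus_DV_D$ is a domain of dimension at most $d+1$, generated in degree one. For large $D$, the function $\dim V_D$ is therefore a nonzero polynomial of degree at most $d$. So we can fix $D\ge1$ with
$$
n\dim V_D>\dim V_{(p+1)D}.
$$
Let $G\subset K_n^M(L)$ be generated by the symbols with entries in the finite set $V_D-\{0\}$. It contains the given symbol.

Take $f_1,\ldots,f_n\in V_D-\{0\}$. The $\FF_p$-linear map
$$
V_D^{\oplus n}\to V_{(p+1)D},\qquad (u_i)\mapsto\sum_if_iu_i^p,
$$
has a nonzero element $(u_i)$ in its kernel. A symbol whose entries add up to zero vanishes \cite[Lem.~1.3]{Mil}. So the product of the $\{f_iu_i^p\}$ over the indices with $u_i\ne0$ is zero. After replacing the other $u_i$ by $1$, we have
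$$
\{f_1u_1^p,\ldots,f_nu_n^p\}=0.
$$
Expanding by multilinearity gives $\{f_1,\ldots,f_n\}\in pG$. Thus the finitely generated group $G$ equals $pG$, and is finite.
\end{proof}

\begin{prop}\label{prop:small}
There is a nonzero negligible element in the following cases:
\begin{enumerate}
\item $\Lambda=\ZZ$, and a finite extension $k_1/k$ has finite $\ell$-cohomological dimension for some prime $\ell$ invertible in $k$;
\item $\Lambda=\QQ$, $k$ has positive characteristic and $\delta(k)$ is finite;
\item $\Lambda=\QQ$ and $k$ is algebraic over $\QQ$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct $\beta$ as in \ref{num:socle}.

In case (1), we may assume that $k_1$ contains a primitive $\ell$-th root of unity $\zeta$. Consider the symbols $\{\zeta,u_1,\ldots,u_j\}$ over the finite extensions $L$ of $k_1$. For $j=0$, this symbol is nonzero. For $j>\mathrm{cd}_\ell(k_1)$ they all vanish, because the norm residue theorem \cite{Voe} gives
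$$
K_j^M(L)/\ell\simeq H^j(L,\mu_\ell^{\otimes j})=0.
$$
A nonzero symbol of this form with $j$ maximal satisfies \eqref{eq:socle}.

In the other two cases, there is an integer $n$ such that $K_n^M(L)\otimes\QQ=0$ for every finite $L/k$. In case (2), this is Lemma \ref{lm:bounded}. In case (3) we can take $n=2$, since $K_2$ of a number field is torsion \cite{Gar}. Among the nonzero homogeneous elements of the rings $K(L)$, with $L/k$ finite, one of maximal degree satisfies \eqref{eq:socle}.
\end{proof}

\begin{ex}
For $k=\CC$ and $\Lambda=\ZZ$, we can take $\beta=\{-1\}$, as every complex number is a square. For $k=\QQ$ and $\Lambda=\QQ$, we can take $\beta=\{2\}$. With $\alpha=\beta\cdot\{t\}$, only the points $0$ and $\infty$ contribute to $\theta_\alpha$. This gives the two relations displayed in the introduction.
\end{ex}

\begin{rem}\label{rem:BT}
Bass and Tate asked whether $K_n^M(L)$ is torsion for $n>\delta(L)$ \cite{BT}. This is the Milnor K-theory part of D\'eglise's vanishing conjecture \cite[Conj.~4]{D4}. By the preceding proof, a positive answer implies that (R) fails rationally over every perfect field of finite Kronecker dimension. Any bound depending only on $\delta(L)$ would suffice. Over these base fields, the rational forms of the two conjectures of \cite{D4} are therefore incompatible.
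\end{rem}

\end{document}
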